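\documentclass[10pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Span}[1]{\langle #1\rangle}

\title{Power maps and universality of linear constraint systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
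Operator solutions of a linear system over $\ZZ_d$ are representations of its solution group. We prove that, for every $d\geq 2$, every finitely presented group with a central element of order $d$ embeds in such a solution group, with the central elements matched. Homomorphisms to finite, amenable and hyperlinear groups extend along the embedding once the target is enlarged within the same class. It follows that the existence of finite-dimensional, approximate and arbitrary operator solutions is undecidable for every modulus. We also determine exactly which relations a linear system can impose on a given set of its variables: apart from recursive enumerability, the only restriction is invariance under the power maps. Both results come from computing the fundamental group of the $d$-torsion commutative nerve for finite general linear groups and for groups closed under wreath products.
\end{abstract}

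\tableofcontents

\section{Introduction}

Linear systems that can be solved by operators but not by scalars give state-independent proofs of contextuality and non-local games with perfect quantum strategies \cite{CLS17}. Let $Ax=b$ be a linear system over $\ZZ_d$, and let $G$ be a group with a central element $J$ of order $d$. To solve the system in $G$ is to find elements $T_j\in G$ with $T_j^d=1$ which commute whenever their variables share an equation and which satisfy
$$
\prod_j T_j^{A_{ij}}=J^{b_i}\quad\text{for every row } i.
$$
The universal group with these relations is the solution group $\Gamma(A,b)$.

Chung, Okay and Sikora \cite{COS23} identified solution groups with commutative fundamental groups of twisted products of simplicial sets, and computed them for the systems associated with extraspecial groups. They conjectured that for odd $d$ a system with a solution in some group has a solution in $\ZZ_d$. Slofstra and Zhang \cite{SZ24} disproved this using possibly infinite groups. Finite-dimensional counterexamples were found for small primes by van Dobben de Bruyn and Roberson (see \cite{DDZ26}), and for all $d$ in \cite{Cia26,DDZ26,Fre26}; the last paper also determines the possible dimensions. These results do not say how much a system over $\ZZ_d$ can express. In particular, the complexity of operator solvability for general $d$ is left open in \cite{Cia26}. We show that every modulus is universal.

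\begin{customthm}{\ref{thm:embedding}}
Let $d\geq2$, and let $G$ be a finitely presented group with a central element $J$ such that $J^d=1$. There is a linear system $(A,b)$ over $\ZZ_d$, of size linear in the presentation, and an embedding $G\to\Gamma(A,b)$ with $J\mapsto J$. Every $J$-preserving homomorphism from $G$ to a finite, amenable or hyperlinear group $Q$ extends to one from $\Gamma(A,b)$ to a group $Q^+\supset Q$ of the same class.
\end{customthm}

For $d=2$ the existence of an embedding is Slofstra's theorem \cite{Slo20}. To our knowledge the extension property is new in that case too. It was noted in \cite{Slo18} that the embedding of \cite{Slo20} is not known to preserve non-triviality in approximate representations, and the embedding of \cite{Slo19}, which does preserve it, applies to a restricted class of presentations.

Slofstra's theorem also allows prescribed involutions to be sent to generators of the solution group. The analogous statement is false for $d>2$, because raising all generators to a fixed power defines an endomorphism of $\Gamma(A,b)$. These power maps were used in \cite[Section 3.4]{COS23} to explain an obstruction found by Qassim and Wallman \cite{QW20}. Our second result says that there is no further algebraic obstruction.

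\begin{customthm}{\ref{thm:characterization}}
Let $H$ be generated by $d$-torsion elements $h_1,\dots,h_r,J$, with $J$ central. There is an embedding of $H$ in a solution group over $\ZZ_d$ that sends each $h_i$ to a generator and $J$ to $J$ if and only if $H$ is recursively presented and, for every $k$, the assignment $h_i\mapsto h_i^k$, $J\mapsto J^k$ extends to an endomorphism of $H$.
\end{customthm}

The proofs use the $d$-torsion commutative nerve $N(\ZZ_d,G)$, whose $n$-simplices are the $n$-tuples of pairwise commuting $d$-torsion elements of $G$. Its fundamental group $\Gamma(\ZZ_d,G)$ has a generator $e_g$ for each $d$-torsion element $g$. Taken together, the power maps define a homomorphism
$$
\Omega_G:\Gamma(\ZZ_d,G)\to G^{d-1},\qquad e_g\mapsto(g,g^2,\dots,g^{d-1}).
$$
We show that $\Omega_G$ is injective when $G=\GL_n(\FF_q)$, $n\geq3$ and $d\mid q-1$ (Theorem \ref{thm:GL}). Wreath products then carry this computation over to arbitrary groups.

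\begin{customthm}{\ref{thm:envelope}}
Every group $G$ embeds functorially in a group $\cK(G)$, with $J$ remaining central, such that the power maps give an isomorphism
$$
\pi_1N(\ZZ_d,\cK(G))\xrightarrow{\cong}\cK(G)^{d-1}.
$$
\end{customthm}

We obtain the following further results for every $d\geq2$.
\begin{itemize}
\item Every finite group with a central element of order $d$ embeds in a \emph{finite} solution group over $\ZZ_d$ (Corollary \ref{cor:finite}).
\item A system over any other modulus can be converted in polynomial time into a system over $\ZZ_d$ without changing whether it has finite-dimensional, approximate or arbitrary operator solutions (Theorem \ref{thm:modulus}).
\item These three solvability problems are undecidable over $\ZZ_d$, and some system over $\ZZ_d$ has approximate solutions but no finite-dimensional solution (Corollary \ref{cor:undecidable}).
\end{itemize}

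\section{Linear systems}

Fix an integer $d\geq 2$. We write $[g,h]=ghg^{-1}h^{-1}$ and $G_{(d)}=\{g\in G: g^d=1\}$. A \emph{pair} is a group together with a central element $J$ such that $J^d=1$. A \emph{morphism} of pairs is a homomorphism preserving $J$. We usually name only the group. Linear systems are finite unless stated otherwise.

\subsection{Solution groups}

\begin{defn}
The \emph{solution group} $\Gamma(A,b)$ of a linear system over $\ZZ_d$ is generated by a central element $J$ and one element $e_v$ for each variable $v$, subject to
\begin{itemize}
\item $J^d=e_v^d=1$,
\item $[e_v,e_w]=1$ if $A_{iv}\neq0\neq A_{iw}$ for some row $i$,
\item $\prod_v e_v^{A_{iv}}=J^{b_i}$ for every row $i$.
\end{itemize}
A \emph{solution} in a pair $Q$ whose central element has order exactly $d$ is a morphism $\Gamma(A,b)\to Q$.
\end{defn}

An \emph{operator solution} is a unitary representation of $\Gamma(A,b)$ on a non-zero Hilbert space with $J\mapsto e^{2\pi i/d}$. The system has \emph{approximate solutions} if, for every $\epsilon>0$, there are unitary matrices that satisfy the defining relations, with $J=e^{2\pi i/d}$, up to $\epsilon$ in the normalized Hilbert--Schmidt norm.

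A group is \emph{hyperlinear} if each of its finitely generated subgroups embeds in the unitary group of a tracial ultraproduct of matrix algebras. For countable $Q$ this is equivalent to the existence of a trace-preserving embedding of the von Neumann algebra $L(Q)$ in such an ultraproduct; see \cite{CL15}. Hyperlinear groups are closed under subgroups, finite products and directed unions \cite{CL15}, under extensions with amenable quotient \cite{BS22}, and under free products amalgamated over a finite subgroup \cite{BDJ08}. They are also closed under quotients by a finite normal subgroup $Z$, since $L(Q/Z)$ is a corner of $L(Q)$.

The following dictionary is standard.

\begin{pro}\label{pro:dictionary}
A linear system has
\begin{enumerate}
\item a finite-dimensional operator solution if and only if it has a solution in a finite group,
\item approximate solutions if and only if it has a solution in a hyperlinear group,
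\item an operator solution if and only if it has a solution in some group.
\end{enumerate}
\end{pro}
\begin{proof}
Take a solution in $Q$, which we may assume finitely generated. The spectral projection of $J\in L(Q)$ for the eigenvalue $e^{2\pi i/d}$ is central and has trace $1/d$. Its range in $\ell^2(Q)$ carries an operator solution, which is finite-dimensional if $Q$ is finite. If $Q$ is hyperlinear, we embed $L(Q)$ in an ultraproduct, compress by this projection, and lift to unitary matrices.

Conversely, an operator solution is a solution in the group that it generates. In finite dimensions this group is residually finite by Malcev's theorem, so $J$ has order $d$ in one of its finite quotients. Approximate solutions define a solution in a subgroup of the unitary group of an ultraproduct.
\end{proof}

\subsection{Power maps}

We recall from \cite[Section 3.1]{COS23} the presentation
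$$
\Gamma(\ZZ_d,G)=\pi_1N(\ZZ_d,G)=\Span{e_g,\ g\in G_{(d)}:\ e_ge_h=e_{gh}\text{ if }[g,h]=1},
$$
which may serve as the definition here. A homomorphism $f$ induces $f_*:e_g\mapsto e_{f(g)}$. If $G$ is a pair, then $\Gamma(\ZZ_d,G)$, with central element $e_J$, is the solution group of the possibly infinite system
\begin{equation}\label{eq:system}
x_J=1,\qquad x_g+x_h-x_{gh}=0\quad (g,h\in G_{(d)},\ [g,h]=1).
\end{equation}
It is therefore the directed colimit of the solution groups of the finite subsystems of (\ref{eq:system}).

\begin{defn}
For $g\in G_{(d)}$ let $\hat g=(g,g^2,\dots,g^{d-1})$. We define
$$
\Omega_G:\Gamma(\ZZ_d,G)\to G^{d-1},\qquad e_g\mapsto\hat g.
$$
\end{defn}

This is a homomorphism because $(gh)^k=g^kh^k$ for commuting elements, and it is natural in $G$. The same identity, applied to the defining relations of a solution group, gives the next lemma; compare \cite[Section 3.4]{COS23}.

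\begin{lem}\label{lem:power}
For every integer $k$, the assignment $e_v\mapsto e_v^k$, $J\mapsto J^k$ extends to an endomorphism of $\Gamma(A,b)$.
\end{lem}

\begin{ex}\label{ex:heisenberg}
Suppose that two generators satisfy $[e_v,e_w]=J$. Then $[e_v^{-1},e_w^{-1}]=J$ because $J$ is central, while Lemma \ref{lem:power} with $k=-1$ gives $[e_v^{-1},e_w^{-1}]=J^{-1}$. Hence $J^2=1$. This is the basic case of the obstruction in \cite{QW20}.
\end{ex}

\section{Fundamental groups of commutative nerves}

\subsection{General linear groups}

From now on $\FF$ is a finite field containing an element $\zeta$ of multiplicative order $d$. Such fields exist in every characteristic not dividing $d$.

\begin{thm}\label{thm:GL}
For $n\geq3$, the homomorphism $\Omega$ is an isomorphism from $\Gamma(\ZZ_d,\GL_n(\FF))$ onto
$$
\{(g_1,\dots,g_{d-1})\in\GL_n(\FF)^{d-1}:\ \text{there is }a\in\ZZ_d\text{ with }\det g_k=\zeta^{ak}\text{ for all }k\}.
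$$
In particular it is injective, and its image contains $\SL_n(\FF)^{d-1}$.
\end{thm}
\begin{proof}
See Appendix \ref{sec:proof-GL}.
\end{proof}

\begin{cor}\label{cor:finite}
Every finite pair $G$ in which $J$ has order $d$ admits an injective morphism to a finite solution group over $\ZZ_d$.
\end{cor}
\begin{proof}
Let $\rho_k$ be the sum of $3|G|$ copies of the representation of $G$ over $\FF$ induced from the character $J\mapsto\zeta^k$ of $\Span J$. The $\rho_k$ have a common dimension $n\geq3$ and trivial determinant, and $\rho_1$ is faithful. Regard $\GL_n(\FF)$ as a pair with the scalar matrix $\zeta$ as its central element. Then $\Omega^{-1}\circ(\rho_1,\dots,\rho_{d-1})$ embeds $G$ in the finite solution group $\Gamma(\ZZ_d,\GL_n(\FF))$ and sends $J$ to $e_\zeta$.
\end{proof}

\subsection{Wreath products}

Let $H\wr\Sigma_N=H^N\rtimes\Sigma_N$, let $\Delta:H\to H\wr\Sigma_N$ be the diagonal embedding, and let $\Alt_N\subset\Sigma_N$ be the alternating group.

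\begin{defn}
A group $P$ is \emph{full} if it is finite and perfect and $\Omega_P$ is surjective.
\end{defn}

Quotients of full groups are full, and so is any finite group generated by full subgroups. The next lemma transfers Theorem \ref{thm:GL} to an arbitrary finite group, using the permutation form of Fell's absorption principle.

\begin{lem}\label{lem:absorption}
For every finite group $F$ there is $N\geq5$ such that
\begin{enumerate}
\item $\Alt_N$ is full,
\item $\Delta(F)$ lies in a full subgroup of $F\wr\Sigma_N$,
\item $\Delta_*:\Gamma(\ZZ_d,F)\to\Gamma(\ZZ_d,F\wr\Sigma_N)$ is trivial on $\ker\Omega_F$.
\end{enumerate}
\end{lem}
\begin{proof}
Embed $F$ in $\SL_n(\FF)$ for some $n\geq3$, and put $L=\GL_n(\FF)$. Let $X$ consist of two copies of the regular $L$-set, and let $N=|X|$. The action is an embedding $\lambda:L\to\Alt_N$.

The image of $\Omega_{\Alt_N}$ is invariant under simultaneous conjugation of the coordinates, so it meets each factor of $(\Alt_N)^{d-1}$ in a normal subgroup. By Theorem \ref{thm:GL} this subgroup contains $\lambda(\SL_n(\FF))$. As $\Alt_N$ is simple, (1) follows.

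Since $F$ acts freely on $X$, there is a function $u:X\to F$ with $u(fx)=fu(x)$. Regard $u$ as an element of $F^N$. The commutator $[u,\lambda(f)]$ is the function $x\mapsto u(x)u(f^{-1}x)^{-1}=f$. Hence the homomorphism $\mu=u\lambda u^{-1}:L\to F\wr\Sigma_N$ satisfies
\begin{equation}\label{eq:absorption}
\mu(f)=\Delta(f)\lambda(f)\qquad(f\in F).
\end{equation}
Thus $\Delta(F)\subset\Span{\Alt_N,u\Alt_Nu^{-1}}$, which proves (2).

The subgroups $\Delta(F)$ and $\lambda(F)$ commute. So $e_{\Delta(f)}$ commutes with $e_{\lambda(g)}$ for all $f,g\in F_{(d)}$, and $e_{\mu(f)}=e_{\Delta(f)}e_{\lambda(f)}$ by (\ref{eq:absorption}). It follows that $\mu_*(w)=\Delta_*(w)\lambda_*(w)$ for all $w\in\Gamma(\ZZ_d,F)$. If $\Omega_F(w)=1$, then $w$ has trivial image in $\Gamma(\ZZ_d,L)$, because $\Omega_L$ is injective. Both $\lambda_*$ and $\mu_*$ factor through that group, so $\Delta_*(w)=1$.
\end{proof}

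\begin{defn}
A group $K$ is \emph{wreath-closed} if, for every finitely generated subgroup $H\subset K$ and every $N$, there is a homomorphism $\phi:H\wr\Sigma_N\to K$ such that $\phi\circ\Delta$ is the inclusion.
\end{defn}

\begin{thm}\label{thm:wreath}
Let $K$ be wreath-closed. Then $\Gamma(\ZZ_d,K)$ is perfect, and $\Omega_K$ has central kernel and image $[K,K]^{d-1}$. If $H_1(K;\ZZ)=H_2(K;\ZZ)=0$, then $\Omega_K:\Gamma(\ZZ_d,K)\to K^{d-1}$ is an isomorphism.
\end{thm}
\begin{proof}
Write $\Gamma=\Gamma(\ZZ_d,K)$. For $g\in K$ let $c_g$ be the automorphism $e_h\mapsto e_{ghg^{-1}}$ of $\Gamma$.

\emph{Step 1: Lifting full subgroups.}
Let $P\subset K$ be full. By Lemma \ref{lem:absorption}(3) and wreath-closedness, the map $\Gamma(\ZZ_d,P)\to\Gamma$ is trivial on $\ker\Omega_P$. So there is a unique homomorphism
$$
\theta_P:P^{d-1}\to\Gamma\quad\text{with}\quad\theta_P(\hat g)=e_g\quad(g\in P_{(d)}).
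$$
The composite $\Omega_K\theta_P$ is the inclusion. Let $\theta^k_P:P\to\Gamma$ be the restriction of $\theta_P$ to the $k$-th factor. By uniqueness, these maps are compatible with inclusions of full subgroups, and
\begin{equation}\label{eq:equivariant}
c_g(\theta_P^k(x))=\theta^k_{gPg^{-1}}(gxg^{-1}).
\end{equation}
By Lemma \ref{lem:absorption}(2), every element of $K_{(d)}$ lies in a full subgroup. Hence the groups $\theta_P^k(P)$ generate $\Gamma$, and $\Gamma$ is perfect.

\emph{Step 2: Conjugation.}
We claim that for all full subgroups $P,R\subset K$, all $x\in P$, $y\in R$, and all $k,l$,
\begin{equation}\label{eq:conjugation}
\theta_P^k(x)\,\theta_R^l(y)\,\theta_P^k(x)^{-1}=
\begin{cases}
c_x(\theta_R^l(y))& k=l,\\
\theta_R^l(y)&k\neq l.
\end{cases}
\end{equation}
Call $(P,R)$ \emph{good} if this holds. We use two observations.
\begin{itemize}
\item[(a)] If $M=\Span{P,R}$ is finite, then $(P,R)$ is good. Indeed, $M$ is full, and we can compute in $M^{d-1}$ and apply $\theta_M$.
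\item[(b)] If the pairs $(P,R_i)$ are good and $R$ lies in a finite group generated by the $R_i$, then $(P,R)$ is good. Indeed, $\theta_R^l(y)$ is then a product of elements of the groups $\theta^l_{R_i}(R_i)$, and both sides of (\ref{eq:conjugation}) are values of automorphisms of $\Gamma$ at $\theta_R^l(y)$.
\end{itemize}
Now let $P,R$ be arbitrary full subgroups and $H=\Span{P,R}$. Choose $N\geq5$ with $\Alt_N$ full, and $\phi:H\wr\Sigma_N\to K$ extending the inclusion. For an element or subgroup of $H$, a subscript $i$ will denote the image under $\phi$ of its copy in the $i$-th coordinate. Put $T=\phi(\Alt_N)$.

For $i\neq j$ the groups $P_i$ and $R_j$ commute, and $\Span{P_i,T}=\phi(P\wr\Alt_N)$ is finite. By (a), the pairs $(P_i,R_j)$ and $(P_i,T)$ are good. Since $R_i$ lies in the finite group $\Span{R_j,T}$, the pair $(P_i,R_i)$ is good by (b).

For $x\in P$ we have $x=x_1\cdots x_N$. Computing in the full group $\phi(P^N)$ gives $\theta_P^k(x)=\prod_i\theta^k_{P_i}(x_i)$, with commuting factors. The factors with $i\neq j$ centralize $\theta^l_{R_j}(R_j)$, and $c_{x_j}$ agrees with $c_x$ on this subgroup by (\ref{eq:equivariant}). Hence $(P,R_j)$ is good for every $j$. Finally $R$ lies in the finite group $\Span{R_1,\dots,R_N}$, so $(P,R)$ is good by (b).

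\emph{Step 3: The kernel.}
Let $E_k\subset\Gamma$ be generated by the groups $\theta_P^k(P)$ for all full $P$. It is invariant under every $c_g$, and $\Omega_K$ maps it into the $k$-th factor of $K^{d-1}$. The $E_k$ generate $\Gamma$, and by (\ref{eq:conjugation}) they commute with one another. The same formula shows that if $w\in E_k$ maps to $g$ in the $k$-th factor, then conjugation by $w$ agrees with $c_g$ on $E_k$. Write an element of $\ker\Omega_K$ as $w_1\cdots w_{d-1}$ with $w_k\in E_k$. Each $w_k$ lies in the kernel and is therefore central.

\emph{Step 4: The image.}
The image is $M^{d-1}$, where $M$ is the subgroup of $K$ generated by all full subgroups. This subgroup is perfect and normal. Given $g,h\in K$, take $\phi$ as in Step 2 for $H=\Span{g,h}$. Since $\phi(\Alt_N)\subset M$, we have $g\equiv g_1^N$ and $h\equiv h_2^N$ modulo $M$, and these two elements commute. Thus $K/M$ is abelian, so $M=[K,K]$.

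If $H_1(K;\ZZ)=H_2(K;\ZZ)=0$, then $\Omega_K$ is onto. By the K\"unneth and universal coefficient theorems, every central extension of $K^{d-1}$ splits. So $\Gamma\cong K^{d-1}\times\ker\Omega_K$, and the kernel is trivial because $\Gamma$ is perfect.
\end{proof}

\subsection{Acyclic envelopes}

To remove homology we use a classical construction from the theory of acyclic groups \cite{BDH80,Var85,Ber89}, adapted so that $J$ stays central. A group $K$ is \emph{binate} if, for every finitely generated $H\subset K$, there are a homomorphism $\psi:H\to K$ and an element $s\in K$ such that $h=[s,\psi(h)]$ for all $h\in H$. A binate group has trivial integral homology in all positive degrees \cite{Ber89}.

\begin{defn}
For a pair $G$, let
$$
\cB(G)=\Span{G\times G,\ s:\ s(1,g)s^{-1}=(g,g)\ \text{for }g\in G,\quad s(J,1)s^{-1}=(J,1)},
$$
with central element $(J,1)$. This is the HNN extension along the embedding $(z,g)\mapsto(zg,g)$ of $\Span J\times G$, so it contains $G=G\times1$. We regard the wreath product of a pair with $\Sigma_N$ as a pair by means of $\Delta$, and set
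$$
\cK_0(G)=G,\qquad \cK_m(G)=\cB(\cK_{m-1}(G))\wr\Sigma_{m!},\qquad \cK(G)=\bigcup_m\cK_m(G).
$$
\end{defn}

All of these are functors on pairs, and the inclusions between them are natural.

\begin{thm}\label{thm:envelope}
For every pair $G$, the map $\Omega:\Gamma(\ZZ_d,\cK(G))\to\cK(G)^{d-1}$ is an isomorphism.
\end{thm}
\begin{proof}
A finitely generated subgroup $H$ of $\cK(G)$ lies in $\cK_{m-1}(G)$ for all large $m$. The identity $(h,1)=[s,(1,h)]$ in $\cB(\cK_{m-1}(G))$ shows that $\cK(G)$ is binate. Given $N$, take $m\geq N$. Repeating the coordinates $m!/N$ times gives a homomorphism $H\wr\Sigma_N\to H\wr\Sigma_{m!}\subset\cK_m(G)$ that respects the diagonals. So $\cK(G)$ is wreath-closed, and Theorem \ref{thm:wreath} applies.
\end{proof}

From now on $\cC$ denotes any one of four classes: finite groups, amenable groups, hyperlinear groups, or all groups.

\begin{lem}\label{lem:classes}
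For every pair $Q$ in $\cC$ and every $m$, there are a pair $Q^+$ in $\cC$ and a morphism $\cK_m(Q)\to Q^+$ that is injective on $Q$.
\end{lem}
\begin{proof}
Each class is closed under $Q\mapsto Q\wr\Sigma_N$. By functoriality and induction on $m$, it suffices to prove the statement with $\cB(Q)$ in place of $\cK_m(Q)$. For the class of all groups there is nothing to prove.

If $Q$ is finite, let $Q\times Q$ act on itself by left multiplication, and let $s$ act by $(x,y)\mapsto(yx,y)$. This defines an action of $\cB(Q)$ on a finite set, and we take $Q^+$ to be the resulting permutation group.

Suppose that $Q$ is amenable or hyperlinear. Let $D$ be the group of functions $f:\ZZ\to Q$ that are trivial for $i\ll0$ and constant for $i\gg0$. Let $Z$ be the central subgroup of finitely supported functions with values in $\Span J$ and $\prod_if(i)=1$. Put
$$
Q^+=(D/Z)\rtimes\ZZ,
$$
where the generator $s$ of $\ZZ$ acts by $(sf)(i)=f(i+1)$. The group $D/Z$ is a directed union of quotients of finite powers of $Q$ by finite central subgroups. Hence $Q^+$ lies in $\cC$. Send $(g,h)\in Q\times Q$ to the function equal to $1$ for $i<0$, to $g$ at $0$, and to $h$ for $i>0$. The relations of $\cB(Q)$ hold, the image of $(J,1)$ is central, and the map is injective on $Q\times1$.
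\end{proof}

\section{Embeddings into solution groups}

\subsection{Finitely presented groups}

\begin{defn}
A morphism $\iota:G\to\Gamma$ has the \emph{extension property} if the following holds for each of the four classes $\cC$. For every morphism $f:G\to Q$ with $Q$ in $\cC$, there are a pair $Q^+$ in $\cC$, an injective morphism $j:Q\to Q^+$, and a morphism $f^+:\Gamma\to Q^+$ such that $f^+\iota=jf$.
\end{defn}

Taking $f$ to be the identity shows that such a morphism $\iota$ is injective.

\begin{thm}\label{thm:embedding}
For every finitely presented pair $G$ there are a linear system $(A,b)$ over $\ZZ_d$ and an injective morphism $\iota:G\to\Gamma(A,b)$ with the extension property. In particular, $(A,b)$ has a solution in a group of $\cC$ if and only if $J$ has order $d$ in some quotient of $G$ that lies in $\cC$.

Each equation involves at most three variables. For fixed $d$, the numbers of variables and equations are linear in the length of the presentation, and the system is computable in polynomial time.
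\end{thm}
\begin{proof}
We first construct a natural morphism into the solution group of an infinite system. For any pair $G$, let
$$
G^\circ=G^{d-1}/\{(z_1,\dots,z_{d-1})\in\Span J^{d-1}:\ z_1\cdots z_{d-1}=1\},
$$
with central element the class of $(J,1,\dots,1)$. This functor preserves each class $\cC$. Let $\delta_k:G\to G^\circ$ place $g$ in the first $k$ coordinates and $1$ in the others. Then $\delta_k(J)=J^k$, and $\delta_1$ is an injective morphism. By Theorem \ref{thm:envelope} we can define
$$
\eta_G=\Omega^{-1}\circ(\delta_1,\dots,\delta_{d-1}):G\to\Gamma(\ZZ_d,\cK(G^\circ)).
$$
This homomorphism is natural in $G$ and sends $J$ to $\Omega^{-1}(\hat J)=e_J$. Its composite with the map $e_y\mapsto y$ is $\delta_1$.

Next we extract finite data that depend only on $d$. Let $F_r$ be the product of a free group of rank $r$ with $\Span J\cong\ZZ_d$. Write the image of the free generator of $F_1$ under $\eta_{F_1}$ as a word $w(e_{y_1},\dots,e_{y_q})$. An element $g$ of any pair $G$ determines a morphism $F_1\to G$. Let $y_i(g)\in\cK(G^\circ)$ be the image of $y_i$ under the induced map. By naturality,
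$$
\eta_G(g)=w[g],\qquad\text{where }w[g]=w(e_{y_1(g)},\dots,e_{y_q(g)}).
$$
If $g,h$ are the free generators of $F_2$, then $w[g]w[h]=w[gh]$ in $\Gamma(\ZZ_d,\cK(F_2^\circ))$. This identity already holds in the solution group of a finite subsystem $L_2$ of the system (\ref{eq:system}) for $\cK(F_2^\circ)$. Likewise $w[J]=J$ holds in the solution group of a finite subsystem $L_0$ of the system for $\cK(F_0^\circ)$.

Now let $G$ be finitely presented. Add generators for the identity, for inverses, and for the prefixes of the relators. At the cost of a linear increase in length, $G$ then has a finite generating set $V\ni J$ whose defining relations are the centrality of $J$, the relation $J^d=1$, and relations $v_1v_2=v_3$ with $v_1,v_2,v_3\in V$. The system $(A,b)$ consists of
\begin{itemize}
\item variables $x_{v,i}$ for $v\in V$ and $1\leq i\leq q$;
\item a new copy of $L_2$ for each relation $v_1v_2=v_3$, with equations that set its variables indexed by $y_i(g)$, $y_i(h)$, $y_i(gh)$ equal to $x_{v_1,i}$, $x_{v_2,i}$, $x_{v_3,i}$, respectively;
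\item one copy of $L_0$, with equations that set its variable indexed by $y_i(J)$ equal to $x_{J,i}$.
\end{itemize}
The claims about size and computability are clear. By the choice of $L_0$ and $L_2$, the assignment $v\mapsto w(e_{x_{v,1}},\dots,e_{x_{v,q}})$ defines a morphism $\iota:G\to\Gamma(A,b)$.

There is also a morphism $\tau:\Gamma(A,b)\to\cK(G^\circ)$. It sends the generator of $x_{v,i}$ to $y_i(v)$. In the copy of $L_2$ for $v_1v_2=v_3$, it sends the generator indexed by $y\in\cK(F_2^\circ)$ to the image of $y$ under the map induced by $g\mapsto v_1$, $h\mapsto v_2$. On $L_0$ it is defined in the same way using $F_0\to G$. All relations hold by functoriality, and
$$
\tau\iota(v)=w(y_1(v),\dots,y_q(v))=\delta_1(v).
$$
The image of $\tau$ lies in $\cK_m(G^\circ)$ for some $m$. Given $f:G\to Q$ with $Q$ in $\cC$, apply Lemma \ref{lem:classes} to $Q^\circ$ and let $f^+$ be the composite
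$$
\Gamma(A,b)\xrightarrow{\tau}\cK_m(G^\circ)\to\cK_m(Q^\circ)\to Q^+.
$$
Then $f^+\iota=jf$, where $j$ is the injective morphism $Q\xrightarrow{\delta_1}Q^\circ\to Q^+$. This is the extension property. It gives the ``if'' part of the statement on solutions, and restriction along $\iota$ gives the ``only if'' part.
\end{proof}

The systems $L_0$ and $L_2$ are obtained by compactness, and we have not estimated their size as a function of $d$.

\subsection{Characterization of relations}

By Theorem \ref{thm:embedding}, the Heisenberg group over $\ZZ_d$ embeds in a solution group so that the commutator of its two standard generators is $J$. By Example \ref{ex:heisenberg}, for $d>2$ these two elements cannot both be sent to generators $e_v$. The next theorem decides in general when prescribed elements can be sent to generators.

\begin{thm}\label{thm:characterization}
Let $H$ be a pair generated by $J$ and $h_1,\dots,h_r\in H_{(d)}$. The following are equivalent.
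\begin{enumerate}
\item There are a linear system $(A,b)$ over $\ZZ_d$, variables $v_1,\dots,v_r$, and an injective morphism $\iota:H\to\Gamma(A,b)$ with $\iota(h_i)=e_{v_i}$.
\item The group $H$ is recursively presented, and for $1\leq k\leq d-1$ the assignment $h_i\mapsto h_i^k$, $J\mapsto J^k$ extends to an endomorphism $\omega_k$ of $H$.
\end{enumerate}
If these conditions hold and $H$ is finitely presented, then $\iota$ can be chosen to have the extension property.
\end{thm}
\begin{proof}
Assume (1). A finitely generated subgroup of a finitely presented group is recursively presented, and the endomorphisms of Lemma \ref{lem:power} preserve $\iota(H)$. This gives (2).

Assume (2). By Ould Houcine's refinement of Higman's theorem \cite{OH07}, every finitely generated recursively presented group embeds in a finitely presented group with the same center. So $H$ is contained in a finitely presented pair $G$. If $H$ is finitely presented, we take $G=H$. Theorem \ref{thm:envelope} gives a homomorphism
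$$
\Omega^{-1}:G^{d-1}\to\Gamma(\ZZ_d,\cK(G)),\qquad \hat h_i\mapsto e_{h_i},\quad\hat J\mapsto e_J.
$$
The source is finitely presented, and the target is the directed colimit of the solution groups of the finite subsystems of (\ref{eq:system}). So this map lifts to a homomorphism $\Theta:G^{d-1}\to\Gamma(A,b)$ for some finite subsystem $(A,b)$. After enlarging the subsystem, the finitely many equalities $\Theta(\hat h_i)=e_{h_i}$ and $\Theta(\hat J)=J$ hold in $\Gamma(A,b)$. Put
$$
\iota=\Theta\circ(\omega_1,\dots,\omega_{d-1}):H\to\Gamma(A,b).
$$
Then $\iota(h_i)=e_{h_i}$ and $\iota(J)=J$. The morphism $\tau:\Gamma(A,b)\to\cK(G)$ given by $e_y\mapsto y$ has image in some $\cK_m(G)$, and $\tau\iota$ is the inclusion of $H$. So $\iota$ is injective.

If $G=H$ and $f:H\to Q$ is a morphism with $Q$ in $\cC$, the required extension is the composite of $\tau$ with the maps $\cK_m(H)\to\cK_m(Q)\to Q^+$ given by $f$ and by Lemma \ref{lem:classes}.
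\end{proof}

\subsection{Change of modulus}

\begin{thm}\label{thm:modulus}
Fix $d,d'\geq2$. From a linear system $(A',b')$ over $\ZZ_{d'}$ one can compute in polynomial time a linear system $(A,b)$ over $\ZZ_d$ such that $(A,b)$ has a finite-dimensional operator solution, approximate solutions, or an operator solution, respectively, if and only if $(A',b')$ does.
\end{thm}
\begin{proof}
Let $E=\SL_n(\FF)$ with $n=2dd'$, and let $J\in E$ be the scalar matrix $\zeta$. Let $c\in E$ be the permutation matrix of a product of two disjoint $d'$-cycles. No non-trivial power of $c$ is scalar, so $C=\Span{c,J}\cong\ZZ_{d'}\times\ZZ_d$. Write $\Gamma'$ for the solution group of $(A',b')$ and $J'$ for its distinguished element. Let $G$ be the pushout of
$$
\Gamma'\times\Span J\longleftarrow C\longrightarrow E,
$$
where the left arrow sends $c$ to $J'$ and $J$ to $J$. Then $G$ is a pair with a presentation of polynomial length. Let $(A,b)$ be the system given by Theorem \ref{thm:embedding}.

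Let $\cC$ be the class of finite, hyperlinear or all groups. By Proposition \ref{pro:dictionary}, it suffices to show that $J$ has order $d$ in some quotient of $G$ in $\cC$ if and only if $J'$ has order $d'$ in some quotient of $\Gamma'$ in $\cC$.

Suppose that $J$ has order $d$ in a quotient $Q$ of $G$ in $\cC$. The kernel of $E\to Q$ is a proper normal subgroup, so it consists of scalars. Hence $J'=c$ has order $d'$ in the image of $\Gamma'$ in $Q$.

Conversely, suppose that $J'$ has order $d'$ in a quotient $Q'$ of $\Gamma'$ in $\cC$. Then $G$ maps onto the amalgamated free product $Q=(Q'\times\Span J)\ast_CE$, in which $J$ has order $d$. If $Q'$ is hyperlinear, so is $Q$. If $Q'$ is finite, then $Q$ is virtually free and hence residually finite, so $J$ has order $d$ in a finite quotient.
\end{proof}

\begin{cor}\label{cor:undecidable}
Let $d\geq2$.
\begin{enumerate}
\item Each of the following properties of a linear system over $\ZZ_d$ is undecidable: having a finite-dimensional operator solution, having approximate solutions, and having an operator solution.
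\item Some linear system over $\ZZ_d$ has approximate solutions, and hence an operator solution, but no finite-dimensional operator solution.
\end{enumerate}
\end{cor}
\begin{proof}
Over $\ZZ_2$, the three properties say that the associated game has a perfect strategy which is, respectively, finite-dimensional, a limit of finite-dimensional strategies, or a commuting-operator strategy \cite{CLS17,KPS18}. Slofstra proved that the first two are undecidable and inequivalent \cite{Slo19}, and that the third is undecidable \cite{Slo20}. Apply Theorem \ref{thm:modulus} with $d'=2$.
\end{proof}

In the same way, a system with an operator solution but no approximate solutions exists for one modulus if and only if one exists for every modulus. For recent work on the binary case see \cite{GYZ26}.

\begin{thebibliography}{BDH80}

\bibitem[BDH80]{BDH80} G.~Baumslag, E.~Dyer and A.~Heller. The topology of discrete groups. \emph{J. Pure Appl. Algebra} 16 (1980), 1--47.

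\bibitem[BDJ08]{BDJ08} N.~Brown, K.~Dykema and K.~Jung. Free entropy dimension in amalgamated free products. \emph{Proc. London Math. Soc.} 97 (2008), 339--367.

\bibitem[Ber89]{Ber89} A.~J. Berrick. Universal groups, binate groups and acyclicity. In \emph{Group Theory (Singapore, 1987)}, de Gruyter, 1989, 253--266.

\bibitem[BS22]{BS22} J.~Brude and R.~Sasyk. Metric approximations of unrestricted wreath products when the acting group is amenable. \emph{Comm. Algebra} 50 (2022).

\bibitem[Cia26]{Cia26} L.~Ciardo. Linear equations mod $n$ are pseudo-telepathic. arXiv:2609.14632.

\bibitem[CL15]{CL15} V.~Capraro and M.~Lupini. \emph{Introduction to Sofic and Hyperlinear Groups and Connes' Embedding Conjecture}. Lecture Notes in Math. 2136, Springer, 2015.

\bibitem[CLS17]{CLS17} R.~Cleve, L.~Liu and W.~Slofstra. Perfect commuting-operator strategies for linear system games. \emph{J. Math. Phys.} 58 (2017), 012202.

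\bibitem[COS23]{COS23} H.~Y. Chung, C.~Okay and I.~Sikora. Simplicial techniques for operator solutions of linear constraint systems. arXiv:2305.07974.

\bibitem[DDZ26]{DDZ26} J.~van Dobben de Bruyn, R.~van Dobben de Bruyn and P.~Zeman. Mermin--Peres magic rectangles modulo odd primes. arXiv:2609.20746.

\bibitem[Fre26]{Fre26} M.~Frembs. A complete classification of the existence of finite-dimensional quantum solutions to inconsistent linear constraint systems. arXiv:2609.16490.

\bibitem[GYZ26]{GYZ26} M.~Gao, T.~Yu and L.~Zhi. An explicit counterexample to Tsirelson's problem via a linear system game. arXiv:2610.10248.

\bibitem[HJS05]{HJS05} J.~Harding, E.~Jager and D.~Smith. Group-valued measures on the lattice of closed subspaces of a Hilbert space. \emph{Int. J. Theor. Phys.} 44 (2005), 539--548.

\bibitem[KPS18]{KPS18} S.-J. Kim, V.~Paulsen and C.~Schafhauser. A synchronous game for binary constraint systems. \emph{J. Math. Phys.} 59 (2018), 032201.

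\bibitem[OH07]{OH07} A.~Ould Houcine. Embeddings in finitely presented groups which preserve the center. \emph{J. Algebra} 307 (2007), 1--23.

\bibitem[QW20]{QW20} H.~Qassim and J.~J. Wallman. Classical vs.\ quantum satisfiability in linear constraint systems modulo an integer. \emph{J. Phys. A} 53 (2020). arXiv:1911.11171.

\bibitem[Slo18]{Slo18} W.~Slofstra. A group with at least subexponential hyperlinear profile. arXiv:1806.05267.

\bibitem[Slo19]{Slo19} W.~Slofstra. The set of quantum correlations is not closed. \emph{Forum Math. Pi} 7 (2019), e1.

\bibitem[Slo20]{Slo20} W.~Slofstra. Tsirelson's problem and an embedding theorem for groups arising from non-local games. \emph{J. Amer. Math. Soc.} 33 (2020), 1--56.

\bibitem[Ste68]{Ste68} R.~Steinberg. \emph{Lectures on Chevalley Groups}. Yale University, 1968.

\bibitem[SZ24]{SZ24} W.~Slofstra and L.-M. Zhang. Operator solutions of linear systems and small cancellation. arXiv:2412.10305.

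\bibitem[Var85]{Var85} K.~Varadarajan. Pseudo-mitotic groups. \emph{J. Pure Appl. Algebra} 37 (1985), 205--213.

\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thm:GL}}\label{sec:proof-GL}

Write $\Gamma=\Gamma(\ZZ_d,\GL_n(\FF))$ and
$$
S=\FF[t]/(1+t+\dots+t^{d-1}).
$$
The map $t\mapsto(\zeta,\dots,\zeta^{d-1})$ identifies $S$ with $\FF^{d-1}$, and hence $\GL_n(S)$ with $\GL_n(\FF)^{d-1}$. In $S$ the element $t$ has order $d$ and $t-1$ is a unit.

For an idempotent matrix $P$ over $\FF$, let $e(P)\in\Gamma$ be the generator indexed by $1+(\zeta-1)P$. Then $\Omega(e(P))=1+(t-1)P$. If $P$ and $P'$ are \emph{orthogonal}, that is $PP'=P'P=0$, then
\begin{equation}\label{eq:measure}
e(P)e(P')=e(P+P')=e(P')e(P).
\end{equation}
Every $d$-torsion matrix is diagonalizable with eigenvalues in $\Span\zeta$, so the elements $e(P)$ with $P$ of rank one generate $\Gamma$. Equation (\ref{eq:measure}) is a non-abelian version of the group-valued measures of \cite{HJS05}, which were applied to linear systems in \cite{Cia26,Fre26}. We will deduce the Steinberg relations from it.

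Fix a basis of $\FF^n$, with matrix units $E_{ij}$, and put $h_i=e(E_{ii})$. These elements commute. For $i\neq j$ and $a\in\FF$, the idempotents $E_{ii}+aE_{ij}$ and $E_{jj}-aE_{ij}$ are orthogonal with sum $E_{ii}+E_{jj}$. So we may define
$$
y_{ij}(a)=e(E_{ii}+aE_{ij})\,h_i^{-1}=e(E_{jj}-aE_{ij})^{-1}h_j.
$$
By (\ref{eq:measure}) this element commutes with $h_ih_j$, and with $h_k$ for $k\neq i,j$. Let $U_{ij}$ be the subgroup generated by the elements $h_i^my_{ij}(a)h_i^{-m}=h_j^{-m}y_{ij}(a)h_j^m$ for all $m$ and $a$. It is normalized by every $h_k$, and
\begin{equation}\label{eq:two-sides}
U_{ij}\subset\Span{e(E_{ii}+aE_{ij}):a\in\FF}\cap\Span{e(E_{jj}+aE_{ij}):a\in\FF}.
\end{equation}

\begin{lem}\label{lem:rows}
If $j\neq k$, $i\neq l$ and $(i,j)\neq(k,l)$, then $U_{ij}$ commutes with $U_{kl}$. Moreover,
\begin{align}
e\Big(E_{ii}+\sum_{j\neq i}a_jE_{ij}\Big)&=\Big(\prod_{j\neq i}y_{ij}(a_j)\Big)h_i,\label{eq:row}\\
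e\Big(E_{jj}-\sum_{i\neq j}a_iE_{ij}\Big)^{-1}&=\Big(\prod_{i\neq j}y_{ij}(a_i)\Big)h_j^{-1}.\label{eq:column}
\end{align}
\end{lem}
\begin{proof}
If $i\neq k$, then $E_{ii}+aE_{ij}$ is orthogonal to $E_{kk}+a'E_{kl}$. If $j\neq l$, then $E_{jj}+aE_{ij}$ is orthogonal to $E_{ll}+a'E_{kl}$. In either case (\ref{eq:two-sides}) gives the first claim.

The idempotent in (\ref{eq:row}) and the idempotents $E_{jj}-a_jE_{ij}$, for $j\neq i$, are pairwise orthogonal with sum $1$. So the left side of (\ref{eq:row}) equals $\prod_{j\neq i}(y_{ij}(a_j)h_j^{-1})\cdot h_1\cdots h_n$. Moving each $h_j^{-1}$ to the right gives the formula. In the same way, using the idempotents $E_{ii}+a_iE_{ij}$ for $i\neq j$, the left side of (\ref{eq:column}) equals $\prod_{i\neq j}(y_{ij}(a_i)h_i)\cdot(h_1\cdots h_n)^{-1}$.
\end{proof}

\begin{lem}\label{lem:additive}
The group $U_{ij}$ is abelian, and $y_{ij}$ extends to a surjective homomorphism $(S,+)\to U_{ij}$ with $y_{ij}(ts)=h_iy_{ij}(s)h_i^{-1}$.
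\end{lem}
\begin{proof}
Fix $i$. For $\alpha$ in the span of the $E_{il}$ with $l\neq i$, put $Y(\alpha)=e(E_{ii}+\alpha)h_i^{-1}$. Let $U_\alpha$ be generated by the conjugates of $Y(\alpha)$ under powers of $h_i$. If $\alpha$ and $\beta$ are linearly independent, a change of basis of $\ker E_{ii}$ turns them into two matrix units. Lemma \ref{lem:rows} for the new basis gives
$$
Y(\alpha+\beta)=Y(\alpha)Y(\beta),\qquad[U_\alpha,U_\beta]=1.
$$
These identities also hold if $\alpha$ or $\beta$ is zero.

Now let $\alpha,\beta\in\FF E_{ij}$. Since $n\geq3$, we can take $\gamma=E_{il}$ with $l\neq i,j$. Then
$$
Y(\alpha+\beta)Y(\gamma)=Y(\alpha+\beta+\gamma)=Y(\alpha)Y(\beta+\gamma)=Y(\alpha)Y(\beta)Y(\gamma),
$$
so $y_{ij}$ is additive on $\FF$. Also $U_\beta\subset\Span{U_{\beta+\gamma},U_\gamma}$ commutes with $U_\alpha$, so $U_{ij}$ is abelian. Thus $at^m\mapsto h_i^my_{ij}(a)h_i^{-m}$ defines a surjective homomorphism $(\FF[t],+)\to U_{ij}$. It factors through $S$, because
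\[
\prod_{m=0}^{d-1}h_i^my_{ij}(a)h_i^{-m}=(y_{ij}(a)h_i)^d=e(E_{ii}+aE_{ij})^d=1.\qedhere
\]
\end{proof}

For $s\in S$ put $x_{ij}(s)=y_{ij}((t-1)^{-1}s)$. For $a\in\FF$ we have $\Omega(y_{ij}(a))=1+(t-1)aE_{ij}$, and conjugation by $\Omega(h_i)$ multiplies the $(i,j)$ entry by $t$. Hence $\Omega(x_{ij}(s))=1+sE_{ij}$.

\begin{lem}\label{lem:steinberg}
For distinct $i,j,k$ and $r,s\in S$ we have $[x_{ij}(r),x_{jk}(s)]=x_{ik}(rs)$. The map $\Omega$ restricts to an isomorphism from $\Lambda=\Span{U_{ij}:i\neq j}$ onto $\SL_n(S)$.
\end{lem}
\begin{proof}
For $a,a'\in\FF$, the idempotents $E_{ii}+aE_{ij}+aa'E_{ik}$ and $E_{kk}-a'E_{jk}$ are orthogonal. By (\ref{eq:row}) and (\ref{eq:column}), the elements $y_{ij}(a)y_{ik}(aa')h_i$ and $y_{jk}(a')h_k^{-1}$ therefore commute. Multiply them in both orders and move $h_i$ and $h_k^{-1}$ to the right. Since $U_{ik}$ commutes with $U_{ij}$ and $U_{jk}$, we get
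$$
y_{ij}(a)\,y_{jk}(a')\,y_{ik}(aa')=y_{jk}(a')\,y_{ij}(a)\,y_{ik}(taa').
$$
This proves
$$
[y_{ij}(r),y_{jk}(s)]=y_{ik}((t-1)rs)
$$
for $r,s\in\FF$. Conjugating by $h_i^mh_k^{-l}$ gives it for $r=at^m$ and $s=a't^l$. These commutators centralize $U_{ij}$ and $U_{jk}$, so the formula extends biadditively to all $r,s\in S$. This is the first claim.

Together with Lemmas \ref{lem:rows} and \ref{lem:additive}, we now have all the Steinberg relations:
\begin{gather*}
x_{ij}(r)x_{ij}(s)=x_{ij}(r+s),\qquad [x_{ij}(r),x_{jk}(s)]=x_{ik}(rs)\quad(i\neq k),\\
[x_{ij}(r),x_{kl}(s)]=1\quad(j\neq k,\ i\neq l).
\end{gather*}
With parameters in a finite field $\FF$ and $n\geq3$, these relations present $\SL_n(\FF)$ \cite[\S6, Theorem 9]{Ste68}. So for each of the $d-1$ primitive idempotents $\varepsilon\in S$, the subgroup $\Lambda_\varepsilon$ generated by the $x_{ij}(r)$ with $r\in\varepsilon S$ is a quotient of $\SL_n(\FF)$.

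Let $\varepsilon\neq\varepsilon'$, $r\in\varepsilon S$ and $s\in\varepsilon'S$. As $rs=0$, the relations show that $x_{ij}(r)$ commutes with $x_{kl}(s)$ whenever $(k,l)\neq(j,i)$. It then also commutes with $x_{ji}(s)=[x_{jk}(s),x_{ki}(\varepsilon')]$, where $k\neq i,j$. Thus the subgroups $\Lambda_\varepsilon$ commute with one another, and $|\Lambda|\leq|\SL_n(\FF)|^{d-1}=|\SL_n(S)|$. Since $\Omega(\Lambda)=\SL_n(S)$, the second claim follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:GL}}]
For a basis $B=(v_1,\dots,v_n)$, let $\Gamma_B$ be the subgroup generated by the corresponding $h_i$ and $U_{ij}$. By (\ref{eq:row}) and (\ref{eq:column}), it contains $e(P)$ for every rank one idempotent $P$ whose image is a coordinate line or whose kernel is a coordinate hyperplane.

We show that $\Gamma_B$ does not depend on $B$. Rescaling the basis vectors leaves it unchanged. Let $B'$ be obtained by replacing $v_p$ with $v_p+av_q$, where $p\neq q$. Among the coordinate lines and hyperplanes, this changes only the $p$-th line and the hyperplane omitting $v_q$. Hence $\Gamma_B$ contains every $h'_i$ and, by (\ref{eq:two-sides}), every $U'_{ij}$ with $(i,j)\neq(p,q)$. By Lemma \ref{lem:steinberg} it also contains $U'_{pq}=[U'_{pk},U'_{kq}]$, where $k\neq p,q$. So $\Gamma_{B'}\subset\Gamma_B$, and equality holds by symmetry. These moves connect any two bases. Every rank one idempotent is $E_{11}$ for some basis, so $\Gamma_B=\Gamma$.

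It follows that $\Lambda$ is normal in $\Gamma$ with abelian quotient. Being perfect, it equals $[\Gamma,\Gamma]$, so it is also independent of the basis. Applying (\ref{eq:row}) and (\ref{eq:column}) in all bases, we find that $e(P)\equiv e(P')$ modulo $\Lambda$ whenever two rank one idempotents $P,P'$ have the same image or the same kernel. Any two lines have a common complementary hyperplane, so this congruence holds for all rank one idempotents. Thus $\Gamma=\Lambda\Span{h_1}$.

Finally, $\det\Omega(h_1)=t$ has order $d$, and $h_1^d=1$. So $\ker\Omega\subset\Lambda$. By Lemma \ref{lem:steinberg}, $\Omega$ is injective with image $\{g\in\GL_n(S):\det g\in\Span t\}$, which is the group in the statement.
\end{proof}

\end{document}
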